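\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,booktabs}
\newcommand{\CGL}{\textsf{CGL}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\any}[1]{\langle\![#1]\!\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cast}[1]{\lceil #1\rceil}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\MBV}{\mathrm{MBV}}
\newcommand{\met}{\mathcal{M}}
\newcommand{\map}{\mathsf{map}}
\newcommand{\ite}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}

\begin{document}
\title{Soundness of Constructive Game Logic by Copycat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The Constructive Game Logic (\CGL) of Bohrer and Platzer turns proofs about two-player games into computable winning strategies. The guarantee behind this is its soundness theorem: every provable sequent has a realizer. We give a short proof of that theorem for the entire calculus. Its ingredients are: 1.~a reading of the realizability semantics in terms of plays, 2.~a single copycat program, which does the work of separate inductions for renaming, substitution, coincidence, and monotonicity, and 3.~an explicit realizer for each rule. The Strategy Properties of \CGL{} follow at once.
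\end{abstract}

\section{Introduction}

Game Logic~\cite{parikh} reasons about programs that run against an adversary, and realizability~\cite{kleene} reads constructive proofs as programs. Bohrer and Platzer~\cite{cgl} joined the two in \CGL. Their main theorem says that the \CGL{} calculus is sound for a semantics in which a computable player, Angel, faces an unrestricted opponent, Demon.

The difficulty lies in the state. A realizer may read any variable at any moment, including variables that its formula does not mention. Renaming a variable, substituting a term, or merely changing an irrelevant variable can therefore spoil a realizer, and a new one must be computed from it. Demon also supplies realizers, as evidence for tests, so conversions are needed in both directions. Finally, the monotonicity and loop rules must process the evidence that is left when a game ends. The development in~\cite{cgl} prepares for soundness with separate inductions on renaming, substitution, coincidence, bound effect, partition, monotonicity, and the finite approximations of loops. Most of them treat every game constructor in both roles.

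We use one construction instead. \emph{Angel plays the given realizer in a private copy of the game, with a private state.} She repeats its decisions in the real game and reports Demon's decisions back to it. When the game ends, she hands the remaining evidence to a continuation. This works whenever the two games unfold in the same way, and it is verified by comparing two tables row by row (Lemma~\ref{lem:copy}). Varying the private copy gives renaming, substitution, and coincidence. Varying the continuation gives monotonicity, and a recursive continuation gives each of the three loop rules. No lemma about proof terms is needed.

The proof covers all rules of~\cite{cgl}, with arbitrary contexts, tests, and nested loops. Parts of the semantics in~\cite{cgl} are informal and one clause needs a correction; Section~\ref{sec:agree} states exactly how we read them. Progress and preservation for proof terms are separate results, which we neither use nor reprove.

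\section{Related Work}

\paragraph{Constructive Game Logics.}
The logic, its semantics, its calculus, and the soundness theorem are due to Bohrer and Platzer~\cite{cgl}. See also Bohrer's thesis~\cite{thesis}; our comparisons refer to the arXiv version of~\cite{cgl}. Their later work on hybrid games~\cite{cdgl,refine} interprets games in a dependent type theory with monotone inductive and coinductive families, so its soundness results concern a different semantics. We keep the realizers.

\paragraph{Games in Logic.}
Describing game logic by plays is standard. Platzer~\cite{dgl} gives an operational semantics for classical hybrid games, and Hansen, Kupke, Marti, and Venema~\cite{parity} give an evaluation game for propositional Game Logic. Copycat strategies are a basic tool of game semantics~\cite{abramsky,blass}, and Japaridze~\cite{japaridze} uses them to prove intuitionistic logic sound for computable strategies.

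\paragraph{Realizability and Fixed Points.}
Induction and coinduction are commonly realized by recursion through a program that witnesses monotonicity, as in the work of Berger and Tsuiki~\cite{ifp}. Our loop cases follow that pattern, and the monotonicity conversions on proof terms in~\cite{cgl} are a syntactic relative of our program $\map$. The realizers for the propositional rules are the usual ones. What we add is the use of one copycat, with a private state and a continuation, for all the difficult cases of \CGL. No result of the works above is assumed.

\section{Syntax}

A \emph{state} $\omega,\nu,\mu$ assigns a rational to each variable, and $\omega[x\mapsto r]$ is its update. A \emph{term} $f,g$ is a computable function from states to $\mathbb{Q}$, whose value is determined by the set $\FV(f)$ of variables occurring in it.

\begin{definition}[Games and formulas]
With ${\sim}\in\{\le,<,=,\ne,>,\ge\}$,
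\begin{align*}
\alpha,\beta &::= {?\phi} \mid x:=f \mid x:=* \mid \alpha\cup\beta \mid \alpha;\beta \mid \alpha^* \mid \alpha^d\\
\phi,\psi &::= f\sim g \mid \dia{\alpha}\phi \mid [\alpha]\phi .
\end{align*}
\end{definition}

A \emph{modality} $\gamma$ is either $\dia\alpha$, in which Angel is \emph{active}, or $[\alpha]$, in which she is \emph{dormant}. We write $\any\alpha$ for either kind, read consistently within a line. The connectives $\phi\land\psi$, $\phi\to\psi$, and $\phi\lor\psi$ abbreviate $\dia{?\phi}\psi$, $[?\phi]\psi$, and $\dia{{?\phi}\cup{?\psi}}\mathtt{tt}$, where $\mathtt{tt}$ is $1>0$ and $\mathtt{ff}$ is $0>1$. The quantifiers are $\dia{x:=*}$ and $[x:=*]$.

The set $\BV(\alpha)$ contains the variables that $\alpha$ assigns outside tests. Free and must-bound variables are given by $\FV(f\sim g)=\FV(f)\cup\FV(g)$, by $\FV(\any\alpha\phi)=\FV(\alpha)\cup(\FV(\phi)\setminus\MBV(\alpha))$, and by
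\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\text{game} & \FV & \MBV\\\hline
?\psi & \FV(\psi) & \emptyset\\
x:=f & \FV(f) & \{x\}\\
x:=* & \emptyset & \{x\}\\
\alpha\cup\beta & \FV(\alpha)\cup\FV(\beta) & \MBV(\alpha)\cap\MBV(\beta)\\
\alpha;\beta & \FV(\alpha)\cup(\FV(\beta)\setminus\MBV(\alpha)) & \MBV(\alpha)\cup\MBV(\beta)\\
\alpha^* & \FV(\alpha) & \emptyset\\
\alpha^d & \FV(\alpha) & \MBV(\alpha)
\end{array}
\]
The \emph{renaming} $e^y_x$ swaps $x$ and $y$ in an expression or state $e$, so that $f^y_x(\omega^y_x)=f(\omega)$. Here $x$ and $y$ may be disjoint tuples. The \emph{substitution} $\phi[f/x]$ replaces every term $g$ by the term with value $g(\omega[x\mapsto f(\omega)])$. It is \emph{admissible} if $\phi$ contains no assignment to $x$ or to a variable of $f$.

\section{Semantics}

\subsection{Realizers}

\emph{Realizers} $a,b,c$ are programs of a lazy higher-order lambda calculus whose variables range over realizers, rationals, and states. It has a unit $()$, pairs with projections $\pi_L,\pi_R$, abstraction $\Lambda$, conditionals, recursion, term evaluation, and state update. Programs with the same behavior are regarded as equal.

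A realizer reads the current state through a special abstraction $\lambda\nu.\,a$. We write $a(\omega)$ for $a$ \emph{run in} $\omega$. Running supplies $\omega$ to the state abstractions at the head of $a$, and does nothing else:
\[
(\lambda\nu.\,a)(\omega)=(a[\omega/\nu])(\omega),\qquad v(\omega)=v,\qquad a(\omega)(\nu)=a(\omega),
\]
where $v$ is the unit, a number, a pair, or a $\Lambda$-abstraction. A \emph{possibility} is a pair $(a,\omega)$, which we identify with $(a(\omega),\omega)$. When $a$ is paired with $\omega$, we abbreviate
\[
a_0=\pi_L(a(\omega)),\qquad a_1=\pi_R(a(\omega)),\qquad a\cdot b=a(\omega)\,b,\qquad d(a)=a_0(\omega).
\]
Thus $d(a)$ is the \emph{decision} that $a$ makes in $\omega$.

\subsection{Formula and Game Semantics}

A \emph{stack} $s,t$ is a finite list of modalities, with its top on the left. The empty stack is $\varepsilon$, and prefixing $s$ to $\phi$ gives the formula $s\phi$. Compound modalities unfold into stacks, called their \emph{branches}:
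\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\gamma & \gamma^0 & \gamma^1\\\hline
\any{\alpha\cup\beta} & \any\alpha & \any\beta\\
\any{\alpha^*} & \varepsilon & \any\alpha\any{\alpha^*}
\end{array}
\qquad\qquad
\begin{array}{l@{\qquad}l}
\gamma & \gamma^0\\\hline
\any{\alpha;\beta} & \any\alpha\any\beta\\
\dia{\alpha^d} & [\alpha]\\
{[\alpha^d]} & \dia\alpha
\end{array}
\]
Each formula denotes a set $\sem\phi$ of possibilities. We write $a\Vdash_\omega\phi$ for $(a,\omega)\in\sem\phi$ and say that $a$ \emph{realizes} $\phi$ at $\omega$. This set is defined by recursion on $\phi$, using the steps between \emph{configurations} $(s,a,\omega)$ in Table~\ref{tab:steps}. The results $\top$ and $\bot$ are early wins for Angel and Demon, respectively.

\begin{table}[ht]
\centering
\caption{The steps from a configuration $(\gamma s,a,\omega)$, where $d=d(a)$.}
\label{tab:steps}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
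\toprule
 & $\gamma$ & steps to & \\\midrule
1 & $\dia{?\psi}$ & $(s,a_1,\omega)$ & if $a_0\Vdash_\omega\psi$, else $\bot$\\
2 & $[?\psi]$ & $(s,a\cdot b,\omega)$ & for each $b\Vdash_\omega\psi$; $\top$ if there is none\\
3 & $\any{x:=f}$ & $(s,a(\omega),\omega[x\mapsto f(\omega)])$ & \\
4 & $\dia{x:=*}$ & $(s,a_1,\omega[x\mapsto d])$ & if $d\in\mathbb{Q}$, else $\bot$\\
5 & $[x:=*]$ & $(s,a\cdot r,\omega[x\mapsto r])$ & for each $r\in\mathbb{Q}$\\
6 & $\dia{\alpha\cup\beta}$, $\dia{\alpha^*}$ & $(\gamma^i s,a_1,\omega)$ & if $d=i\in\{0,1\}$, else $\bot$\\
7 & $[\alpha\cup\beta]$, $[\alpha^*]$ & $(\gamma^i s,a_i,\omega)$ & for each $i\in\{0,1\}$\\
8 & $\any{\alpha;\beta}$, $\any{\alpha^d}$ & $(\gamma^0 s,a,\omega)$ & \\
\bottomrule
\end{tabular}
\end{table}

A \emph{play} is a maximal sequence of steps. If it ends in $(\varepsilon,b,\mu)$, then $(b,\mu)$ is its \emph{outcome}. A play is \emph{lost} if it ends in $\bot$ or \emph{repeats an active loop forever}. The latter means that at some point an active loop is on top of a stack of length $n$, and afterwards the length is never below $n$ and infinitely often equal to $n$. Each such return is to the same stack, so being lost does not depend on a finite initial part of the play. A configuration is \emph{safe} if no play from it is lost.

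\begin{definition}[Formula semantics]
\label{def:sem}
We have $a\Vdash_\omega f\sim g$ iff $a(\omega)=()$ and $f(\omega)\sim g(\omega)$. We have $a\Vdash_\omega\gamma\phi$ iff $(\gamma,a,\omega)$ is safe and all its outcomes lie in $\sem\phi$. A formula is \emph{valid} if one realizer realizes it at every state. A sequent $\Gamma\vdash\phi$ is \emph{valid} if $\bigwedge\Gamma\to\phi$ is.
\end{definition}

\begin{lemma}[Unfolding]
\label{lem:unfold}
\begin{enumerate}
\item[(i)] $a\Vdash_\omega s\phi$ iff $(s,a,\omega)$ is safe and all its outcomes lie in $\sem\phi$.
\item[(ii)] $a\Vdash_\omega\gamma\phi$ iff $(\gamma,a,\omega)$ does not step to $\bot$, and $b\Vdash_\mu s\phi$ whenever it steps to $(s,b,\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A play of $st$ is a play of $s$ followed, if that has an outcome, by a play of $t$ from this outcome. It is lost iff one of its parts is lost. This gives (i) by induction on the length of $s$. For (ii), split off the first step and apply (i). \qed
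\end{proof}

\subsection{Forward Semantics}
\label{sec:agree}

Bohrer and Platzer present the semantics through the \emph{end region} of $\gamma$ from a set $X$ of possibilities, which we write $X\gamma$. For tests and assignments it collects the results of rows 1--5. Let $X_i$ be the set of possibilities that row 6 or 7 passes from $X$ to branch $i$. Their other clauses are
\begin{align*}
X\any{\alpha\cup\beta}&=X_0\any\alpha\cup X_1\any\beta, &
X\any{\alpha;\beta}&=(X\any\alpha)\any\beta,\\
X\any{\alpha^*}&=\textstyle\bigcap\{Z_0\mid X\cup Z_1\any\alpha\subseteq Z\}, &
X\dia{\alpha^d}&=X[\alpha],\quad X[\alpha^d]=X\dia\alpha,
\end{align*}
where $\bot$ and $\top$ are kept once produced. They put $(a,\omega)$ in $\sem{\gamma\phi}$ when $a$ is well-typed and $\{(a,\omega)\}\gamma\subseteq\sem\phi\cup\{\top\}$. Illegal decisions do not produce $\bot$ there, because typing excludes them.

\begin{remark}[Conventions]
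\label{rem:conv}
We read three points of~\cite{cgl} as follows.
\begin{enumerate}
\item Typing is described informally: a realizer supplies the decisions asked of it, and its active loops terminate. We take it to mean that this holds in every play from $(\gamma,a,\omega)$. Termination cannot be omitted. Otherwise $a=(1,((),a))$ would realize $\dia{(?\mathtt{tt})^*}\mathtt{ff}$, from which rule FP derives $\mathtt{ff}$.
\item An active test yields $\bot$ if \emph{some} possibility in $X$ fails it, as the Partition lemma of~\cite{cgl} requires. The printed clause says \emph{all}. That would yield $\bot$ for $X=\emptyset$, hence on every branch not taken, and leave $\mathtt{tt}\lor\mathtt{tt}$ without a realizer.
\item A state abstraction is applied to the state with which it is paired. This is left implicit in~\cite{cgl} and is used there, for example, to realize case analysis.
\end{enumerate}
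\end{remark}

\begin{proposition}[Agreement]
\label{prop:agree}
The region $X\gamma$ consists of the outcomes of the plays of $\gamma$ from $X$, together with $\bot$ or $\top$ if such a play reaches it at a test. Hence, under Remark~\ref{rem:conv}, Definition~\ref{def:sem} is the semantics of~\cite{cgl}.
\end{proposition}
\begin{proof}
Induct on the game. Tests and assignments hold by definition. For choice and duality, split off the first step. For composition, cut the play in two as in Lemma~\ref{lem:unfold}. For a loop, call a step into branch 1 followed by a play of the body a \emph{round}. By the induction hypothesis, the sets $Z$ in the intersection have a least member, namely everything reachable from $X$ in finitely many rounds. As $Z\mapsto Z_0$ is monotone, the intersection is $Z_0$ for this member, which is the set described. Finally, $(\gamma,a,\omega)$ is safe exactly when $a$ is well-typed and no test yields $\bot$. \qed
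\end{proof}

\section{Proof Calculus}

We list the rules of~\cite{cgl} without their proof terms, which only name derivations. Table~\ref{tab:rules} contains those that involve a single state. Its last column is explained in the proof of Theorem~\ref{thm:sound}.

\begin{table}[ht]
\centering
\small
\caption{Rules that involve a single state. A bare formula $\phi$ stands for $\Gamma\vdash\phi$, and $i\in\{0,1\}$. The modality $\gamma$ is of the kind named by the rule. In FO, the formula $\rho\to\phi$ is first-order and has a realizer $c$ that works at every state.}
\label{tab:rules}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\toprule
rule & premisses & conclusion & realizer\\\midrule
hyp & & $\phi$, for $\phi$ in $\Gamma$ & the entry of $p$ for $\phi$\\
$\dia?$I & $\phi$ \quad $\psi$ & $\dia{?\phi}\psi$ & $(a,b)$\\
$\dia?$E1, $\dia?$E2 & $\dia{?\phi_0}\phi_1$ & $\phi_i$ & $a_i$\\
$[?]$I & $\Gamma,\phi\vdash\psi$ & $[?\phi]\psi$ & $\Lambda c.\,E_1\,\omega\,p\,c$\\
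$[?]$E & $[?\phi]\psi$ \quad $\phi$ & $\psi$ & $a\cdot b$\\
$[\cup]$I & $[\alpha]\phi$ \quad $[\beta]\phi$ & $[\alpha\cup\beta]\phi$ & $(a,b)$\\
$[\cup]$E1, $[\cup]$E2 & $[\alpha_0\cup\alpha_1]\phi$ & $[\alpha_i]\phi$ & $a_i$\\
$\dia\cup$I1, $\dia\cup$I2 & $\dia{\alpha_i}\phi$ & $\dia{\alpha_0\cup\alpha_1}\phi$ & $(i,a)$\\
$\dia*$S & $\phi$ & $\dia{\alpha^*}\phi$ & $(0,a)$\\
$\dia*$G & $\dia\alpha\dia{\alpha^*}\phi$ & $\dia{\alpha^*}\phi$ & $(1,a)$\\
$\dia\cup$E, $\dia*$C & $\gamma\phi$ \quad $\Gamma,\gamma^0\phi\vdash\psi$ & $\psi$ & $E_2\,\omega\,p\,a_1$ if $d(a)=0$,\\
 & \phantom{$\gamma\phi$} \quad $\Gamma,\gamma^1\phi\vdash\psi$ & & else $E_3\,\omega\,p\,a_1$\\
$[*]$R & $\phi\land[\alpha][\alpha^*]\phi$ & $[\alpha^*]\phi$ & $a$\\
$[*]$E & $[\alpha^*]\phi$ & $\phi\land[\alpha][\alpha^*]\phi$ & $a$\\
$\any{;}$I, $\any{{}^d}$I & $\gamma^0\phi$ & $\gamma\phi$ & $a$\\
split & & $f\le g\lor f>g$ & $(0,((),()))$ if $f(\omega)\le g(\omega)$,\\
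 & & & else $(1,((),()))$\\
FO & $\rho$ & $\phi$ & $c\cdot a$\\
\bottomrule
\end{tabular}
\end{table}

The next rules change the state. The variable $y$ is fresh, as is $x$ in iG. A \emph{fresh} variable does not occur in the context or in the other expressions that instantiate the rule. In M, the tuple $x$ lists $\BV(\alpha)$. We allow M for both modalities, although~\cite{cgl} displays only the active one.
\begin{gather*}
\any{:=}\text{I}\ \frac{\Gamma^y_x,\,x=f^y_x\vdash\phi}{\Gamma\vdash\any{x:=f}\phi}\qquad
\dia{{:}*}\text{I}\ \frac{\Gamma^y_x,\,x=f^y_x\vdash\phi}{\Gamma\vdash\dia{x:=*}\phi}\qquad
[{:}*]\text{I}\ \frac{\Gamma^y_x\vdash\phi}{\Gamma\vdash[x:=*]\phi}\\[1ex]
\dia{{:}*}\text{E}\ \frac{\Gamma\vdash\dia{x:=*}\phi\quad\Gamma^y_x,\phi\vdash\psi}{\Gamma\vdash\psi}\ (x\notin\FV(\psi))\qquad
\text{iG}\ \frac{\Gamma,\,x=f\vdash\phi}{\Gamma\vdash\phi}\\[1ex]
[{:}*]\text{E}\ \frac{\Gamma\vdash[x:=*]\phi}{\Gamma\vdash\phi[f/x]}\ (\text{admissible})\qquad
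\text{M}\ \frac{\Gamma\vdash\any\alpha\phi\quad\Gamma^y_x,\phi\vdash\psi}{\Gamma\vdash\any\alpha\psi}
\end{gather*}
Three rules remain for loops:
\begin{gather*}
[*]\text{I}\ \frac{\Gamma\vdash J\quad J\vdash[\alpha]J\quad J\vdash\phi}{\Gamma\vdash[\alpha^*]\phi}\qquad
\text{FP}\ \frac{\Gamma\vdash\dia{\alpha^*}\phi\quad\phi\vdash\psi\quad\dia\alpha\psi\vdash\psi}{\Gamma\vdash\psi}\\[1ex]
\dia*\text{I}\ \frac{\Gamma\vdash J\qquad J,\ m=\met\land\met\succ\mathbf{0}\vdash\dia\alpha(J\land m\succ\met)\qquad J,\ \met=\mathbf{0}\vdash\phi}{\Gamma\vdash\dia{\alpha^*}\phi}
\end{gather*}
The termination metric $\met$ is a term or a tuple of terms, and $m$ is a matching tuple of fresh variables. As in~\cite{cgl}, the formula $m\succ\met$ expresses a well-founded relation between the values of its two sides, and $\met=\mathbf{0}\lor\met\succ\mathbf{0}$ is valid.

Two variants in~\cite{cgl} need no separate treatment. Rule Dec is an instance of FO. The version of $\dia*$G with premiss $\phi\lor\dia\alpha\dia{\alpha^*}\phi$ is derivable from $\dia\cup$E, $\dia?$E1, $\dia*$S, and $\dia*$G.

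\section{Theory: Soundness}

We first say when two games unfold in the same way, which involves no realizers. We then construct the copycat and use it to prove the theorem.

\subsection{Similar Positions}

A \emph{position} is a pair $(\phi,\omega)$. The \emph{successors} of $(\gamma\phi,\omega)$ are
\begin{itemize}
\item $(\psi,\omega)$ and $(\phi,\omega)$, if $\gamma=\any{?\psi}$;
\item $(\phi,\omega[x\mapsto f(\omega)])$, if $\gamma=\any{x:=f}$;
\item $(\phi,\omega[x\mapsto r])$ for each $r\in\mathbb{Q}$, if $\gamma=\any{x:=*}$;
\item $(\gamma^i\phi,\omega)$ for each branch $\gamma^i$, otherwise.
\end{itemize}
The \emph{shape} of an expression is what remains when its variables, terms, and comparison symbols are erased. If two formulas have the same shape, then their successors correspond one by one (with equal $r$ and $i$) and again have the same shape.

\begin{definition}[Similarity]
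Two positions are \emph{similar}, written $(\phi,\omega)\approx(\phi',\nu)$, if $\phi$ and $\phi'$ have the same shape and corresponding paths of successors that end in comparisons always give them the same truth value.
\end{definition}

Similarity is an equivalence relation and passes to corresponding successors.

\begin{lemma}[Similar positions]
\label{lem:sim}
\begin{enumerate}
\item[(a)] $(\phi,\omega)\approx(\phi^y_x,\omega^y_x)$.
\item[(b)] $(\phi,\omega)\approx(\phi,\nu)$ if $\omega$ and $\nu$ agree on $\FV(\phi)$.
\item[(c)] $(\phi,\omega[x\mapsto f(\omega)])\approx(\phi[f/x],\omega)$ if the substitution is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
In each kind of pair, a comparison has the same truth value on both sides, and a leading deterministic assignment assigns the same value. So it suffices to see that corresponding successors form a pair of the same kind.

For (a), swapping commutes with updating. For (c), an assigned variable is neither $x$ nor in $\FV(f)$, so updating it commutes with $\omega\mapsto\omega[x\mapsto f(\omega)]$. For (b), the definition of $\FV$ gives $\FV(\gamma^i\phi)\subseteq\FV(\gamma\phi)$ for every branch, and both successors of a test have their free variables in $\FV(\gamma\phi)$. After an assignment, only the assigned variable can become free, and it receives the same value on both sides. \qed
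\end{proof}

\subsection{The Copycat}

Let $s$ be a stack with a \emph{partner} $s'$ of the same shape. Primes mark the corresponding parts of the partner. The program $C_s\,k\,\omega\,\nu\,a$ plays $s'$ from the real state $\nu$ by consulting $a$, which plays $s$ from the private state $\omega$. It then calls the continuation $k$. We leave the partner out of the notation and put
\[
C_\varepsilon\,k=k,\qquad C_{\gamma s}\,k=C_\gamma\,(C_s\,k),
\]
with $C_\gamma$ as in Table~\ref{tab:copy}. Formulas of the same shape can be written $\phi=s\chi$ and $\phi'=s'\chi'$ with comparisons $\chi,\chi'$. For them we put
\[
T_{\phi,\phi'}=C_s\,(\Lambda\omega\,\nu\,b.\,()).
\]
All calls go to smaller modalities, except that a loop calls itself through $\gamma^1$. So these are finite recursive programs.

\begin{table}[ht]
\centering
\caption{The copycat. The realizer $a$ is paired with $\omega$, and $d=d(a)$.}
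\label{tab:copy}
\begin{tabular}{l@{\quad}l@{\quad}l}
\toprule
 & $\gamma$ & $C_\gamma\,k\,\omega\,\nu\,a$\\\midrule
1 & $\dia{?\psi}$ & $(T_{\psi,\psi'}\,\omega\,\nu\,a_0,\ k\,\omega\,\nu\,a_1)$\\
2 & $[?\psi]$ & $\Lambda b.\ k\,\omega\,\nu\,(a\cdot(T_{\psi',\psi}\,\nu\,\omega\,b))$\\
3 & $\any{x:=f}$ & $\big(k\ \omega[x\mapsto f(\omega)]\ \nu'\ (a(\omega))\big)(\nu')$, where $\nu'=\nu[x'\mapsto f'(\nu)]$\\
4 & $\dia{x:=*}$ & $(d,\ k\ \omega[x\mapsto d]\ \nu[x'\mapsto d]\ a_1)$\\
5 & $[x:=*]$ & $\Lambda r.\ k\ \omega[x\mapsto r]\ \nu[x'\mapsto r]\ (a\cdot r)$\\
6 & $\dia{\alpha\cup\beta}$, $\dia{\alpha^*}$ & $(d,\ \ite{d=0}{C_{\gamma^0}\,k\,\omega\,\nu\,a_1}{C_{\gamma^1}\,k\,\omega\,\nu\,a_1})$\\
7 & $[\alpha\cup\beta]$, $[\alpha^*]$ & $(C_{\gamma^0}\,k\,\omega\,\nu\,a_0,\ C_{\gamma^1}\,k\,\omega\,\nu\,a_1)$\\
8 & $\any{\alpha;\beta}$, $\any{\alpha^d}$ & $C_{\gamma^0}\,k\,\omega\,\nu\,a$\\
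\bottomrule
\end{tabular}
\end{table}

\begin{lemma}[Copycat]
\label{lem:copy}
\begin{enumerate}
\item[(i)] If $(\phi,\omega)\approx(\phi',\nu)$ and $a\Vdash_\omega\phi$, then $T_{\phi,\phi'}\,\omega\,\nu\,a\Vdash_\nu\phi'$.
\item[(ii)] Let $\gamma$ be its own partner, and let $\omega,\nu$ agree on a set $V$ that contains all variables of $\gamma$. If $(\gamma,a,\omega)$ is safe, then so is $(\gamma,C_\gamma\,k\,\omega\,\nu\,a,\nu)$, for every $k$. Each outcome of the latter has the form $(k\,\omega'\,\nu'\,b,\nu')$, where $(b,\omega')$ is an outcome of the former and $\omega',\nu'$ agree on $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both parts together, by induction on the nesting depth of tests. Fix $k$ and comparisons $\chi,\chi'$. When $(s\chi,\omega)\approx(s'\chi',\nu)$, call $(s',C_s\,k\,\omega\,\nu\,a,\nu)$ a \emph{copy} of $(s,a,\omega)$.

\emph{Claim.} If a configuration does not step to $\bot$, neither does its copy. Moreover, every configuration to which the copy steps is then a copy of one to which the original steps.

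Let the original stack be $\gamma s$. Compare each row of Table~\ref{tab:steps} with the same row of Table~\ref{tab:copy}, read with $C_s\,k$ in place of $k$. Similarity persists because matching steps lead to corresponding successors.
\begin{itemize}
\item In rows 1 and 2 we have $(\psi,\omega)\approx(\psi',\nu)$, and (i) holds for these tests by induction. In row 1 it shows that the copy passes the test. In row 2 it turns any evidence $b$ that Demon shows to the copy into evidence that he may show to the original.
\item In row 3, let $c$ be the expression in large parentheses. The copy steps to the possibility $(c(\nu')(\nu),\nu')=(c(\nu'),\nu')$, which is identified with $(c,\nu')$.
\item In rows 4 and 6 the copy makes the legal decision $d$ of the original.
\item In rows 5 and 7 Demon's choice of $r$ or $i$ is repeated in the original.
\item In row 8 both sides unfold.
\end{itemize}
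In each case the realizer that remains is that of the required copy; for rows 6--8 use $C_{\gamma^i}(C_s\,k)=C_{\gamma^i s}\,k$. This proves the claim.

Now let the original be safe. By the claim, no play of the copy ends in $\bot$. Every play of the copy that does not end in $\top$ is matched, step for step, by a play of the original whose stacks have the same shapes. Repeating an active loop forever depends only on these shapes, so the copy is safe. Since $C_\varepsilon\,k=k$, each of its outcomes is $(k\,\omega'\,\nu'\,b,\nu')$ for an outcome $(b,\omega')$ of the original with $(\chi,\omega')\approx(\chi',\nu')$.

For (i), take $\phi=s\chi$, $\phi'=s'\chi'$, and the constant continuation $()$. Then $b\Vdash_{\omega'}\chi$ gives $()\Vdash_{\nu'}\chi'$, and Lemma~\ref{lem:unfold}(i) concludes. For (ii), take $\chi=\chi'=\mathtt{tt}$. The initial positions are similar by Lemma~\ref{lem:sim}(b). Matching steps assign equal values to the same variable, so the two states keep agreeing on $V$. \qed
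\end{proof}

The case $\omega=\nu$ of (ii) is used three times. Put
\[
\map_\gamma\,h\,\omega\,a=C_\gamma\,(\Lambda\omega'\,\nu'\,b.\ h\,\nu'\,b)\,\omega\,\omega\,a .
\]
Taking all variables for $V$ gives the following.
\begin{itemize}
\item[$(\dagger)$] If $(\gamma,a,\omega)$ is safe, then so is $(\gamma,\map_\gamma\,h\,\omega\,a,\omega)$, and each outcome of the latter is $(h\,\mu\,b,\mu)$ for an outcome $(b,\mu)$ of the former.
\end{itemize}

\subsection{Soundness of the Rules}

\begin{theorem}[Soundness]
\label{thm:sound}
Every derivable sequent $\Gamma\vdash\phi$ is valid. In particular, every formula derivable from the empty context is valid.
\end{theorem}
\begin{proof}
Say that a program $E$ \emph{witnesses} $\Gamma\vdash\phi$ if $E\,\omega\,p\Vdash_\omega\phi$ whenever $p$ is a list of realizers, at $\omega$, of the formulas in $\Gamma$. A witness gives validity. Indeed, $\bigwedge\Gamma\to\phi$ is realized at every state by
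\begin{equation}
\label{eq:final}
\Lambda c.\,\lambda\omega.\ E\,\omega\,p,
\end{equation}
where $p$ lists the components of $c$, projected out in $\omega$. For empty $\Gamma$, the formula $\phi$ itself is realized by $\lambda\omega.\,E\,\omega$.

We construct witnesses by induction on the derivation. Let $E_1,E_2,E_3$ witness the premisses of the last rule, in order. Fix $\omega$ and $p$. Write $a=E_1\,\omega\,p$ when the first premiss has context $\Gamma$, and in Table~\ref{tab:rules} likewise $b=E_2\,\omega\,p$. In each case we give the realizer $E\,\omega\,p$.

\paragraph{Rules of Table~\ref{tab:rules}.}
The realizer is in the last column. Its correctness is Lemma~\ref{lem:unfold}(ii) for the modalities displayed in the rule.

\paragraph{Rules that change the state.}
We write $\cast c$ for $c$ converted by Lemma~\ref{lem:copy}(i), from the position that it realizes to the similar position where it is used. Both states will always be available to the program.

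For $[{:}*]$E, we have that $a\cdot f(\omega)$ realizes $\phi$ at $\omega[x\mapsto f(\omega)]$. Take $\cast{a\cdot f(\omega)}$, by Lemma~\ref{lem:sim}(c). For iG, the unit realizes $x=f$ at $\mu=\omega[x\mapsto f(\omega)]$, since $x$ is fresh. Take $\cast{E_1\,\mu\,\cast p\,()}$, by Lemma~\ref{lem:sim}(b).

Each of the other five rules has a premiss $\Gamma^y_x,\Delta\vdash\rho$, where $\Delta$ has at most one formula and $y$ does not occur in $\Gamma$ or $\rho$. Let $E'$ be its witness. For a state $\mu$ that agrees with $\omega$ outside $x$, let $\mu^*=\mu[y\mapsto\omega(x)]$. This state agrees with $\omega^y_x$ outside $x$, and $x$ does not occur in $\Gamma^y_x$. By Lemma~\ref{lem:sim}(a,b),
\[
(\theta,\omega)\approx(\theta^y_x,\omega^y_x)\approx(\theta^y_x,\mu^*)\ \text{ for each $\theta$ in $\Gamma$},\qquad (\rho,\mu^*)\approx(\rho,\mu).
\]
Therefore
\[
G\,\mu\,c=\cast{E'\,\mu^*\,\cast p\,c}
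\]
realizes $\rho$ at $\mu$ whenever $c$ realizes $\Delta$ at $\mu^*$. We omit $c$ if $\Delta$ is empty.
\begin{itemize}
\item For $[{:}*]$I, take $\Lambda r.\,G\ \omega[x\mapsto r]$.
\item For $\dia{{:}*}$I and $\any{:=}$I, let $\mu=\omega[x\mapsto f(\omega)]$. Both sides of $x=f^y_x$ have the value $f(\omega)$ at $\mu^*$. Take $(f(\omega),\,G\,\mu\,())$ and $(G\,\mu\,())(\mu)$, respectively.
\item For $\dia{{:}*}$E, let $\mu=\omega[x\mapsto d(a)]$. Then $a_1\Vdash_\mu\phi$, and $(\phi,\mu)\approx(\phi,\mu^*)$ since $y$ is fresh. Also $(\psi,\mu)\approx(\psi,\omega)$ since $x\notin\FV(\psi)$. Take $\cast{G\,\mu\,\cast{a_1}}$.
\item For M, let $(b,\mu)$ be an outcome of $(\any\alpha,a,\omega)$. Only rows 3--5 change the state, so $\mu$ agrees with $\omega$ outside $\BV(\alpha)$. As before $(\phi,\mu)\approx(\phi,\mu^*)$, so $h\,\mu\,b=G\,\mu\,\cast b$ realizes $\psi$ at $\mu$. Take $\map_{\any\alpha}\,h\,\omega\,a$, by $(\dagger)$.
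\end{itemize}

\paragraph{Rule $[*]$\textup{I}.}
Take $L\,\omega\,a$, where
\[
L\,\mu\,j=\big(E_3\,\mu\,j,\ \map_{[\alpha]}\,L\,\mu\,(E_2\,\mu\,j)\big).
\]
Call a possibility \emph{good} if it is $(L\,\mu\,j,\mu)$ with $j\Vdash_\mu J$. The initial possibility is good. If Demon stops at a good possibility, the outcome $(E_3\,\mu\,j,\mu)$ lies in $\sem\phi$. If he starts a round, then by $(\dagger)$ the round is not lost, and its outcome, if any, is good. So no play reaches $\bot$. An active loop repeated forever would lie within a single round, so this does not happen either.

\paragraph{Rule \textup{FP}.}
Take $F\,\omega\,a$, where, for $c$ paired with $\mu$,
\[
F\,\mu\,c=\ite{d(c)=0}{E_2\,\mu\,c_1}{E_3\,\mu\,(\map_{\dia\alpha}\,F\,\mu\,c_1)}.
\]
For $(c,\mu)\in\sem{\dia{\alpha^*}\phi}$, write $(c,\mu)\rhd(c',\mu')$ if $d(c)=1$ and $(c',\mu')$ is an outcome of $(\dia\alpha,c_1,\mu)$. By Lemma~\ref{lem:unfold}(ii), if $d(c)=1$ then this configuration is safe and its outcomes again lie in $\sem{\dia{\alpha^*}\phi}$. An infinite $\rhd$-chain would give a play that repeats the loop forever, so $\rhd$ is well-founded.

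We show $F\,\mu\,c\Vdash_\mu\psi$ by induction along $\rhd$. If $d(c)=0$, then $c_1\Vdash_\mu\phi$ and $E_2$ applies. Otherwise $d(c)=1$. The induction hypothesis and $(\dagger)$ give $\map_{\dia\alpha}\,F\,\mu\,c_1\Vdash_\mu\dia\alpha\psi$, and $E_3$ applies.

\paragraph{Rule $\dia*$\textup{I}.}
The fresh variables $m$ are set only in the private state. Given $\mu$, let $\mu^*=\mu[m\mapsto\met(\mu)]$. Let $u$ be the unit, or tuple of units, that realizes $m=\met$ at $\mu^*$. From $\mu$ and a realizer of $\met=\mathbf{0}\lor\met\succ\mathbf{0}$ we compute an index $i\in\{0,1\}$ and a realizer $e$, at $\mu$, of the corresponding disjunct. Take $L\,\omega\,a$, where, for $b$ paired with $\omega'$,
\begin{align*}
L\,\mu\,j&=\begin{cases}
(0,\ E_3\,\mu\,j\,e) & \text{if } i=0,\\
\big(1,\ C_{\dia\alpha}\,k\,\mu^*\,\mu\,(E_2\,\mu^*\,\cast j\,(u,\cast e))\big) & \text{if } i=1,
\end{cases}\\
k\,\omega'\,\nu'\,b&=L\,\nu'\,(T_{J,J}\,\omega'\,\nu'\,b_0).
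\end{align*}
We show that $j\Vdash_\mu J$ implies $L\,\mu\,j\Vdash_\mu\dia{\alpha^*}\phi$, by well-founded induction on $\met(\mu)$. For $i=0$ this is Lemma~\ref{lem:unfold}(ii).

Let $i=1$. As $m$ is fresh, $j$ and $e$ convert from $\mu$ to $\mu^*$, so the call to $E_2$ realizes $\dia\alpha(J\land m\succ\met)$ at $\mu^*$. Apply Lemma~\ref{lem:copy}(ii) with $V$ the variables outside $m$. The round is never lost, and each outcome is $(k\,\omega'\,\nu'\,b,\nu')$, where $b\Vdash_{\omega'}J\land m\succ\met$ and $\omega',\nu'$ agree outside $m$. Since $\alpha$ does not assign $m$,
\[
\met(\mu)=\omega'(m)\succ\met(\omega')=\met(\nu').
\]
Also $T_{J,J}\,\omega'\,\nu'\,b_0\Vdash_{\nu'}J$. By the induction hypothesis, every outcome lies in $\sem{\dia{\alpha^*}\phi}$, and Lemma~\ref{lem:unfold}(ii) concludes. \qed
\end{proof}

\section{Theory: Constructivity}

The Active and Dormant Strategy Properties of~\cite{cgl} need no further induction.

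\begin{corollary}[Strategy Properties]
If $\Gamma\vdash\gamma\phi$ is derivable, there is a realizer $b$ such that, for all $(c,\omega)\in\sem{\bigwedge\Gamma}$,
\[
\{(b\,c,\omega)\}\gamma\subseteq\sem\phi\cup\{\top\},
\]
and no play from $(\gamma,b\,c,\omega)$ repeats an active loop forever.
\end{corollary}
\begin{proof}
For $b$ as in~\eqref{eq:final} we have $b\,c\Vdash_\omega\gamma\phi$. Apply Definition~\ref{def:sem} and Proposition~\ref{prop:agree}. \qed
\end{proof}

For an existential formula or a disjunction, the decision $d(b\,c)$ computes the instance or the disjunct from the state and the evidence $c$. The realizer $b$ is computable from the derivation, once realizers are supplied for the side conditions of FO and for the decisions on termination metrics.

\section{Conclusion and Future Work}

The soundness of \CGL{} rests on one observation about realizers: a strategy can be replayed, move for move, from any similar position and then be followed by any continuation. Facts about variables are needed only to recognize similar positions, and each loop rule takes one recursive definition. Two natural next steps are to mechanize the argument and to see whether it extends to the hybrid games of~\cite{cdgl}, where comparisons of real numbers are undecidable.

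\end{document}
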